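\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{\tilde m}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Neutrino Masses and Optimal Flavor Alignment in
Supersymmetry without R-Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a flavor symmetry can align the bilinear R-parity
violating terms when the soft terms are generic. For hierarchical couplings,
no symmetry brings the misalignment below $y_b\lambda'_{i33}$. The usual
Abelian models give $\lambda'_{i33}/y_b$, and their solar mass scale is much
too small unless $\tan\beta$ is large. We show that the lower limit is reached
when $y_b$ and $\lambda'_{i33}$ contain no common flavon. The ratio of the
1-loop and tree-level neutrino masses is then free of flavor suppression, and
is set by $3/[4\pi^2(g^2+g'^2)]\simeq0.15$. We construct a $U(1)\times U(1)$
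model of this kind, with Green-Schwarz cancellation of the mixed anomalies. It
gives the charged fermion hierarchies, the $\mu$-term and a stable proton, and
it fits the three-flavor oscillation data with coefficients of order one.
\end{abstract}

\maketitle

Neutrino oscillations are now measured accurately. For the favored normal
ordering, the latest global fit~\cite{nufit} gives
\begin{gather*}
\Delta m^2_{31}\simeq2.51\times10^{-3}\,{\rm eV}^2 ,\qquad
\Delta m^2_{21}\simeq7.45\times10^{-5}\,{\rm eV}^2 ,\\
\sin^2\theta_{23}\simeq0.48 ,\qquad \sin^2\theta_{12}\simeq0.304 ,\qquad
\sin^2\theta_{13}\simeq0.0224 .
\end{gather*}
Whatever the lightest mass, $m_2/m_3\geq0.172$. A theory of neutrino masses
has to explain both their smallness and the mildness of this hierarchy.

In supersymmetry (SUSY) without R-parity, one neutrino gets a tree-level mass
from the bilinear R-parity violating (RPV) terms, and the others get masses
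from loops~\cite{HS}. Kong~\cite{Kong} argued, in a two-flavor analysis, that
an approximate flavor symmetry~\cite{HW} gives the trilinear RPV couplings
about the right size. The bilinear terms needed a further alignment, to about
one part in $10^6$. Whether a flavor symmetry can supply it was left open.

Abelian symmetries do give some alignment~\cite{BGNN}. In the standard models,
however, they suppress the bilinear and trilinear terms by the same factor,
and the trilinear loops are only about $10^{-7}$ of the tree-level mass at low
$\tan\beta$~\cite{Bor,BDLS}. The model of Ref.~\cite{MNRV} has a solar
splitting far below the measured one. The most complete construction we know,
by Dreiner, Luhn, Murayama and Thormeier~\cite{DLMT}, has one flavon and needs
large $\tan\beta$. Grossman and Rakshit~\cite{GR} included the bilinear loops
and found that some fine-tuning remains. They remarked that a group such as
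$U(1)\times U(1)$ might reduce it, but gave no mechanism. Other models obtain
the alignment by assuming universal soft terms at some scale~\cite{univ}.

Here we settle the alignment question with no assumption of universality. We
find the best alignment that a flavor symmetry can give, and the condition
under which an Abelian symmetry reaches it. We then build a model that does so
and fits the data at low $\tan\beta$. The tool is holomorphy with two flavons,
familiar from quark-squark alignment~\cite{NS}. Throughout, ``generic'' means
that every allowed operator has an independent coefficient of order one. The
symbols $\sim$ and $\lesssim$ hold up to such coefficients. All soft masses
are of order $\mt\gg M_Z$.

The superpotential is
\begin{equation}
W=\mu_\alpha L_\alpha H_u+h^u_{jk}Q_jH_uU^c_k
+\lambda'_{\alpha jk}L_\alpha Q_jD^c_k
+\tfrac12\lambda_{\alpha\beta k}L_\alpha L_\beta E^c_k ,
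\end{equation}
where $\alpha,\beta=0,\dots,3$, Latin indices run from 1 to 3, and $L_0$ is
the down-type Higgs doublet. Thus $\lambda'_{0jk}$ and $\lambda_{0jk}$ are
Yukawa matrices. Our $\lambda'_{i33}$ is the $\lambda'_{3i3}$ of
Ref.~\cite{Kong}. The absence of $U^cD^cD^c$ will follow from the symmetry of
our model. The soft potential of the neutral scalars contains
$m^2_{\alpha\beta}\tilde L_\alpha\tilde L^*_\beta
-(B_\alpha\tilde L_\alpha H_u+{\rm h.c.})$. With
$\langle\tilde L^*_\alpha\rangle=v_\alpha/\sqrt2$ and
$\langle H_u\rangle=v_u/\sqrt2$, the vacuum satisfies
\begin{equation}\label{vac}
\left(m^2_{\alpha\beta}+\mu_\alpha\mu^*_\beta
+\Delta\,\delta_{\alpha\beta}\right)v_\beta=B_\alpha v_u ,
\qquad \Delta=\tfrac12M_Z^2\cos2\beta .
\end{equation}
The misalignment is the vector $\xi_i=v_i/v_0-\mu_i/\mu_0$. In the single-VEV
basis of Ref.~\cite{Kong} it equals $-\mu_i/\mu_0$. Let $m_L^2$ be the
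$3\times3$ slepton block of $m^2$. To first order in lepton number violation,
Eq.~(\ref{vac}) gives
\begin{equation}\label{xi}
\xi_i=(m_L^2+\Delta)^{-1}_{ij}
\left(B_j\tan\beta-m^2_{j0}-\mu_j\mu_0^*\right)-\frac{\mu_i}{\mu_0} .
\end{equation}

At tree level, neutralino exchange gives the well-known rank-one
matrix~\cite{BGNN,Kong}
\begin{equation}\label{tree}
m^{\rm tree}=-m_0\,\xi\xi^T ,\qquad m_0=\frac{g_Z^2v_d^2}{4M} ,\qquad
\frac{g_Z^2}{M}\equiv\frac{g'^2}{M_1}+\frac{g^2}{M_2} ,
\end{equation}
where $g_Z^2=g^2+g'^2$ and $v_d=246\,{\rm GeV}\times\cos\beta$.

At 1-loop level, the bottom-sbottom diagram gives, up to a
phase~\cite{HS,DL,GR},
\[
m^b_{ij}=\frac{3}{8\pi^2}\,\lambda'_{i33}\lambda'_{j33}\,
\frac{m_b^2X_b}{m_{\tilde b}^2} ,\qquad
\frac1{m^2_{\tilde b}}\equiv\frac{\ln(m_Q^2/m_D^2)}{m_Q^2-m_D^2} .
\]
Here $X_b=A_b-\mu_0^*\tan\beta$, and $m_Q$, $m_D$ are the sbottom soft masses.
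Since $m_b=y_bv_d/\sqrt2$, this can be written as
\begin{equation}\label{loop}
m^b=-m_0\,\kappa\,tt^T ,\qquad t_i\equiv y_b\lambda'_{i33} ,\qquad
|\kappa|=\frac{3}{4\pi^2g_Z^2}\,\frac{|MX_b|}{m^2_{\tilde b}} .
\end{equation}
The prefactor of $\kappa$ is $0.14$--$0.15$ between the weak scale and
$10^6$~GeV. The lepton loops are similar but have no color factor.

The other 1-loop diagrams contain bilinear insertions~\cite{DL,GR}. For
$\mt\gg M_Z$ and moderate $\tan\beta$, those with two insertions need four
powers of gauge couplings. They are of order $(g_Z^2/16\pi^2)\,m_0\xi^2$, with
$g_Z^2/16\pi^2\simeq3\times10^{-3}$. Those with one insertion are of order
$(3/16\pi^2)\,m_0\xi t$, about the geometric mean of the two kinds already
listed.

Because $m^{\rm tree}$ has rank one, Weyl's inequality for singular values
gives $m_2\leq\|m_\nu-m^{\rm tree}\|$ in the operator norm. The observed
$m_2/m_3$ is about as large as $\kappa$ itself. Barring cancellations, the
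data therefore require
\begin{equation}\label{need}
|\xi|\lesssim|t| .
\end{equation}
This cannot be arranged by making all RPV terms smaller together.

We now turn to the flavor structure, starting with the ansatz of
Ref.~\cite{Kong}. There each superfield carries a factor $\e_\Phi\leq1$. Then
$\mu_i/\mu_0$ and $B_i/B_0$ are independent numbers of order
$\e_{L_i}/\e_{L_0}$, and by Eqs.~(\ref{vac}) and (\ref{xi}) so is $\xi_i$.
Since $y_\tau\sim\e_{L_0}\e_{L_3}\e_{E^c_3}\leq\e_{L_3}/\e_{L_0}$, we have
$|\xi|\gtrsim y_\tau$. Hence, for any $\tan\beta$,
\[
m_3\gtrsim\frac{g_Z^2m_\tau^2}{2|M|} .
\]
This ansatz alone gives too little alignment unless $|M|\gtrsim10^{10}$~GeV.

There is also a limit that applies to every flavor group, Abelian or not.
Consider the soft term
\begin{equation}\label{op}
\delta m^2_{\alpha\beta}=c\,\mt^2\sum_{jk}
\lambda'_{\alpha jk}\lambda'^*_{\beta jk} .
\end{equation}
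It is known from renormalization group running~\cite{Nardi} and from minimal
flavor violation~\cite{ADN}. It is covariant under all unitary transformations
of the superfields, so any symmetry that allows $W$ allows it too. When the
third family dominates the sum, $\delta m^2_{i0}\simeq c\,\mt^2t_i$. By
Eq.~(\ref{xi}) this shifts $\xi$ by $-c\,\mt^2(m_L^2+\Delta)^{-1}t$, while the
other terms change only at relative order $y_b^2$. So $|\xi|<\eta|t|$ with
$\eta\ll1$ can hold only on an interval of $c$ of length $O(\eta)$, and
generically
\begin{equation}\label{floor}
|\xi|\gtrsim|t| .
\end{equation}
Comparison with Eq.~(\ref{need}) gives our first conclusion: {\it the data ask
for the best alignment that a flavor symmetry can provide}.

To see when this limit is reached, take a Froggatt-Nielsen symmetry~\cite{FN}
that commutes with SUSY and is broken by $r$ flavons with linearly independent
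charges. The SUSY-breaking sector is neutral. Choose the generators so that
$\phi_a$ has charge $-1$ under the $a$-th $U(1)$ and no other charge. We
measure $\phi_a$ in units of the cutoff and put
$\e_a=|\langle\phi_a\rangle|$. For a charge vector $q$, write
$\e^q=\prod_a\e_a^{q_a}$. Absolute values, minima and inequalities of such
vectors are meant component by component. A superpotential term of charge $q$
has size $\e^q$ if $q\geq0$, and is absent otherwise. A K\"ahler term or soft
mass has size $\e^{|q|}$.

We may assume that no unbroken subgroup forbids $L_0^\dagger L_i$. The observed
masses and mixings force such a subgroup to act in the same way on all three
families. It would then forbid all $\lambda_{ijk}$ and $\lambda'_{ijk}$ too.

Let $n\geq0$ and $p_i\geq0$ be the charges of $L_0Q_3D_3^c$ and $L_iQ_3D_3^c$,
so that $y_b\sim\e^n$ and $\lambda'_{i33}\sim\e^{p_i}$. The operator
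$L_0^\dagger L_i$ has charge $\ell_i=p_i-n$. Its coefficient $m^2_{i0}$ is
free, so Eq.~(\ref{xi}) gives $|\xi_i|\gtrsim\e^{|\ell_i|}$. The two sides are
of the same order if $\mu_i/\mu_0$ and $B_i/B_0$ are no larger than
$\e^{|\ell_i|}$. The identity $|p-n|=p+n-2\min(p,n)$ now gives
\begin{equation}\label{gcd}
\e^{|\ell_i|}\sim\frac{|t_i|}{G_i^2} ,\qquad
\left|\frac{m^b_{ij}}{m^{\rm tree}_{ij}}\right|\lesssim|\kappa|\,G_i^2G_j^2 ,
\qquad G_i\equiv\e^{\min(p_i,n)} .
\end{equation}
The factor $G_i$ is the greatest common divisor of the flavon monomials for
$y_b$ and $\lambda'_{i33}$. With $\mu_i$ and $B_i$ as stated, we have our
second conclusion: {\it $\xi_i\sim t_i$ if and only if $y_b$ and
$\lambda'_{i33}$ contain no common flavon}.

The reason is simple. The ratio $\lambda'_{i33}/y_b$ always has the charge
needed for Higgs-slepton mixing, but a flavon cannot appear in a denominator.
If the two monomials are coprime, the lowest allowed term is
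$y_b^*\lambda'_{i33}$.

The bound extends to every loop with two trilinear RPV vertices, with
arbitrary family indices, sfermion mixing and holomorphic zeros. Such a
diagram also contains two conjugated Yukawa couplings or $A$-terms, which
compensate the $D^c$ or $E^c$ number of the vertices. Its contribution to
$(m_\nu)_{ij}$ carries a monomial $\phi^N\phi^{*\bar N}$ with
$N-\bar N=\ell_i+\ell_j$. The size of this monomial is
\begin{equation}\label{gen}
\e^{N+\bar N}=\e^{|\ell_i+\ell_j|}\,\e^{2\min(N,\bar N)} .
\end{equation}
The first factor equals the tree-level factor $\e^{|\ell_i|+|\ell_j|}$ for
$i=j$. It does so for all $i,j$ if no component of the $\ell_i$ changes sign
between families, as for the nearly equal charges suggested by large mixing.
In that case no such loop gains a flavon factor over the tree level.

For a single flavon there is more to say. Let $y_{\max}\sim\e^s$ be the
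largest of all the couplings $\lambda_{\alpha\beta k}$ and
$\lambda'_{\alpha jk}$. The RPV vertices give $N\geq2s$, and the conjugated
couplings give $\bar N\geq2s$. For $\ell_i$ of one sign, Eq.~(\ref{gen}) then
implies
\begin{equation}\label{one}
\frac{m_2}{m_3}\lesssim|\kappa|\,y_{\max}^4+\frac{g_Z^2}{16\pi^2} .
\end{equation}
{\it With one flavon, the solar scale needs a Yukawa or RPV coupling of the
$L_\alpha$ of order one, even if holomorphic zeros are used.} If all these
couplings are small, at least two flavons are needed.

Two flavons are enough. Take $\phi_1$ and $\phi_2$ with charges $(-1,0)$ and
$(0,-1)$ under $(F_1,F_2)$, and assign
\begin{equation}\label{charges}
\begin{array}{c|c|c|c|c|c|c|c}
 &Q_{1,2,3}&U^c_{1,2,3}&D^c_{1,2,3}&E^c_{1,2,3}&L_{1,2,3}&L_0&H_u\\ \hline
F_1&0,0,0&2,3,1&3,3,3&7,\;6,\;6&-3&0&-1\\
F_2&3,2,0&4,0,0&1,0,0&4-p,\;2-p,\;-p&p&0&0
\end{array}
\end{equation}
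Here $p$ is a positive integer. We show below that the anomaly conditions fix
$p=4$ and that the $D$-terms give $\e_1=\e_2\equiv\e$. With $a=(3,2,0)$ and
$b=(1,0,0)$, the couplings are
\begin{gather}
h^u_{jk}\sim\phi_2^{a_j}\,(\phi_1\phi_2^4,\ \phi_1^2,\ 1)_k ,\nonumber\\
\lambda'_{0jk}\sim\phi_1^3\,\phi_2^{a_j+b_k} ,\qquad
\lambda_{0jk}\sim\phi_1^3\,(\phi_1\phi_2^4,\ \phi_2^2,\ 1)_k ,\\
\lambda'_{ijk}\sim\phi_2^p\,\phi_2^{a_j+b_k} ,\qquad
\lambda_{ijk}\sim\phi_2^p\,(\phi_1\phi_2^4,\ \phi_2^2,\ 1)_k .\nonumber
\end{gather}
By the triangle inequality for the exponents, canonical normalization does not
change these orders. For $\e\simeq0.23$ we obtain the standard pattern
\begin{gather*}
m_u:m_c:m_t\sim\e^8:\e^4:1 ,\qquad m_d:m_s:m_b\sim\e^4:\e^2:1 ,\\
m_e:m_\mu:m_\tau\sim\e^5:\e^2:1 ,\qquad
(V_{us},V_{cb},V_{ub})\sim(\e,\e^2,\e^3) ,
\end{gather*}
with $y_t\sim1$ and $y_b\sim y_\tau\sim\e^3$.

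The operators $L_0H_u$ and $L_iH_u$ have charges $(-1,0)$ and $(-4,p)$.
Holomorphy excludes them from the original superpotential, together with
$(L_\alpha H_u)(L_\beta H_u)$. The bilinear terms then come from the K\"ahler
potential~\cite{GM,Nir}:
\begin{equation}
\mu_0\sim\phi_1^*\mt ,\qquad B_0\sim\phi_1^*\mt^2 ,\qquad
\frac{\mu_i}{\mu_0}\sim\frac{B_i}{B_0}\sim\frac{m^2_{i0}}{\mt^2}
\sim\phi_1^{*3}\phi_2^p .
\end{equation}
Equation~(\ref{vac}) gives $\tan\beta\sim1/\e$, so $X_b\sim\mt$.
Equation~(\ref{xi}) gives
\begin{equation}\label{main}
\xi_i\sim t_i\sim\e^{3+p} ,\qquad
\frac{\|m^b\|}{\|m^{\rm tree}\|}\sim\frac{3}{4\pi^2g_Z^2} .
\end{equation}
This is our main result. The limit (\ref{floor}) is reached, and no power of
$\e$ is left in the mass ratio. The vectors $\xi$ and $t$ contain independent
coefficients, so they are not parallel and the lepton mixing angles are
generically large. For $p=4$, each RPV trilinear is only one Cabibbo factor
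below the corresponding Yukawa coupling. One flavon with the same trilinears
would give $\xi\sim\e$. Here $\xi\sim\e^7$, and the tree-level mass is smaller
by $\e^{12}\simeq2\times10^{-8}$.

Next we check the anomalies. Denoting the charges of the fields by lower-case
letters and summing over families, define
\begin{gather*}
{\cal A}_3=\sum(2q+u+d) ,\qquad {\cal A}_2=\sum(3q+l)+h_u+l_0 ,\\
{\cal A}_1=\sum\left(\tfrac13q+\tfrac83u+\tfrac23d+l+2e\right)+h_u+l_0 ,\\
S(F,F')=\sum(qq'-2uu'+dd'-ll'+ee')+h_uh_u'-l_0l_0' .
\end{gather*}
The last expression is the $YFF'$ anomaly. With standard gauge coupling
unification, Green-Schwarz cancellation~\cite{GS} requires
${\cal A}_3={\cal A}_2=\frac35{\cal A}_1$ for each generator, and $S=0$ for
each pair. We are free to add multiples of baryon number $N_B$ and hypercharge
$Y$ to the $F_a$, since this changes none of the couplings above.

The values of $({\cal A}_3,{\cal A}_2,{\cal A}_1)$ are $(15,-10,50)$ for $F_1$,
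$(15,15+3p,25-3p)$ for $F_2$, and $(0,3,-3)$ for $N_B$. Hence both
\[
F_1'=F_1+\tfrac{25}3N_B \qquad{\rm and}\qquad F_2'=F_2-pN_B
\]
have the admissible values $(15,15,25)$. From Eq.~(\ref{charges}) we also find
\begin{gather*}
S(F_1,F_1)=94 ,\qquad S(F_1,F_2)=27-10p ,\qquad S(F_2,F_2)=2-12p ,\\
S(N_B,F_1)=1 ,\qquad S(N_B,F_2)=4 ,\qquad S(N_B,N_B)=0 .
\end{gather*}
For $S_{ab}=S(F_a',F_b')$ this gives
\[
S_{11}=\tfrac{332}3 ,\qquad S_{12}=\tfrac{181}3-11p ,\qquad S_{22}=2-20p .
\]
With $Y(Q)=1/6$, one has $S(Y,F)={\cal A}_1/2$ and $S(Y,Y)=0$. Adding $w_aY$ to
$F_a'$ therefore leaves the ${\cal A}$'s unchanged and shifts $S_{ab}$ by
$\frac{25}2(w_a+w_b)$. All three $S_{ab}$ can be cancelled if and only if
\begin{equation}\label{p}
S_{11}-2S_{12}+S_{22}=2(p-4)=0 .
\end{equation}
So $p=4$, and the gauged generators are
\[
{\cal F}_1=F_1+\tfrac{25}3N_B-\tfrac{332}{75}Y ,\qquad
{\cal F}_2=F_2-4N_B+\tfrac{78}{25}Y .
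\]
As usual in such models, we leave to a hidden sector the anomalies that involve
no standard model gauge boson, and we take the vacuum in which only the flavons
have large VEVs.

The combination ${\cal F}_1-{\cal F}_2$ has ${\cal A}_{1,2,3}=0$. It does not
shift the dilaton and has no Fayet-Iliopoulos term. Its $D$-term therefore sets
$\e_1=\e_2$ at leading order. On any operator invariant under the standard
model group, its charge is an integer plus $\frac{37}3N_B$. The flavon charges
are integers, so baryon number can change only in multiples of three, and the
proton is stable. This is baryon triality~\cite{IR}, which arises here in the
same way as in Ref.~\cite{DLMT}.

It remains to fit the data. We work in the mass basis of the charged fermions.
With general squark mixing, the quark loop is
$\sum C_{ab,cd}\lambda'_{iab}\lambda'_{jcd}$, where $C$ is symmetric in its two
pairs of indices. Completing the square in $\lambda'_{i33}$ gives
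\begin{equation}\label{full}
m_\nu=-m_0\left(\xi\xi^T+\kappa\,\hat t\,\hat t^{\,T}\right)+T .
\end{equation}
Here $\kappa$ includes squark mixing, and $\hat t$ is $t$ shifted by a linear
combination of the other $\lambda'$'s. The symmetric matrix $T$ contains the
rest of the quark loop and the lepton loops. The vectors $\xi$ and $\hat t$ can
be chosen freely through $m^2_{i0}$ and $\lambda'_{i33}$. The tau loop has no
color factor, so it is natural to take
\[
\|T\|\leq\delta<\tfrac12\sqrt{\Delta m^2_{21}} .
\]
We assume nothing else about $T$.

Let $U$ be any lepton mixing matrix. For a trial value $m_1\in[0,\delta]$, fix
$m_2$ and $m_3$ by the measured splittings. Put $D={\rm diag}(m_2,m_3)$ and
\[
U^TTU=\begin{pmatrix}T_{11}&w^T\\ w&T'\end{pmatrix} ,\qquad
z=T_{11}+w^T(D-T')^{-1}w .
\]
The inverse exists and has norm at most $1/(m_2-\delta)$. Thus
$|z|\leq\delta+\delta^2/(m_2-\delta)<m_2$. The matrix
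\[
R=U^*\,{\rm diag}(z,m_2,m_3)\,U^\dagger-T
\]
has rank two, because the Schur complement of $D-T'$ in $U^TRU$ vanishes. Its
Takagi decomposition is $R=\sigma_3u_3u_3^T+\sigma_2u_2u_2^T$, with orthonormal
$u_2$ and $u_3$. Weyl's inequality gives
\begin{equation}\label{weyl}
|z|\leq\delta ,\qquad |\sigma_2-m_2|\leq\delta ,\qquad
|\sigma_3-m_3|\leq\delta .
\end{equation}
The map $m_1\mapsto|z|$ is continuous and sends $[0,\delta]$ into itself, so it
has a fixed point. At that point choose
\begin{equation}\label{fit}
\xi=\sqrt{-\sigma_3/m_0}\;u_3 ,\qquad
\hat t=\sqrt{-\sigma_2/(m_0\kappa)}\;u_2 .
\end{equation}
Then {\it Eq.~(\ref{full}) reproduces both splittings, all three angles and any
Dirac phase}. By Eq.~(\ref{weyl}), the tree and bottom-loop terms have the
sizes of $m_3$ and $m_2$, so there is no cancellation between them.

The small loops with bilinear insertions can be included in $T$, which then
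depends continuously on $\xi$ and $\hat t$. Since $\sigma_3>\sigma_2>0$, the
solution (\ref{fit}) can be chosen continuous on the convex set of pairs
$(m_1,T)$. Brouwer's fixed-point theorem gives the same conclusion, provided
the bound on $\|T\|$ still holds. All these solutions have $m_1<4.4$~meV, and
hence $\sum m_\nu<0.065$~eV.

To see the size of the coefficients, take $\e=0.23$, $\tan\beta=2.5$ and
\[
|X_b|=\mt=10^6\,{\rm GeV} ,\qquad |M|=m_{\tilde b}=\mt/2 .
\]
At this scale $g_Z^2\simeq0.51$ and $y_b\simeq0.010/\cos\beta\simeq2.2\,\e^3$.
Then $|m_0|\simeq2.1$~MeV and $|\kappa|\simeq0.30$. For this illustration we
neglect $T$, squark mixing, and the nearly universal running of $m_\nu$ below
$\mt$. The data give $|U_{i3}|\simeq(0.15,0.69,0.71)$ and
$|U_{i2}|\simeq(0.55,0.65,0.53)$, and Eq.~(\ref{fit}) becomes
\begin{equation}\label{bench}
|\xi_i|\simeq(0.7,\ 3.1,\ 3.2)\,\e^7 ,\qquad
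|\lambda'_{i33}|\simeq(0.8,\ 1.0,\ 0.8)\,\e^4 .
\end{equation}
Here $|\xi|\simeq1.3\,|t|$. Running from the Planck scale generates the
operator (\ref{op}) with $c$ of order one, so it contributes at this same
order.

The scale $\mt\sim10^6$~GeV follows from $p=4$ and the atmospheric mass. It is
also about the scale at which generic sfermion masses become compatible with
kaon mixing~\cite{AHZ}, and at which the Higgs mass calls for low
$\tan\beta$~\cite{BGSS}. As in any model with such heavy superpartners, the
weak scale is tuned.

The gain in naturalness can be put in numbers. In the spirit of neutrino
anarchy~\cite{HMW}, let $\xi$ and $t$ be independent isotropic complex Gaussian
vectors of equal variance. Set $|\kappa|=0.15$ and $T=0$. Put
$\rho=|\kappa||t|^2/|\xi|^2$, and let $\theta$ be the Hermitian angle between
the vectors. The two nonzero masses obey
$m_2m_3=|m_0^2\kappa||\xi|^2|t|^2\sin^2\theta$ and
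$m_2+m_3\leq|m_0|(|\xi|^2+|\kappa||t|^2)$. Therefore
\[
\frac{m_2m_3}{(m_2+m_3)^2}\geq\frac{\rho\,\sin^2\theta}{(1+\rho)^2} .
\]
It follows that $m_2/m_3\geq0.172$ whenever $0.3\leq\rho\leq10/3$ and
$\sin^2\theta\geq0.71$. The variables $|t|^2/(|\xi|^2+|t|^2)$ and
$\sin^2\theta$ are independent, with Beta$(3,3)$ and Beta$(2,1)$
distributions. The two conditions have probabilities $0.209$ and $0.496$. A
hierarchy at least as mild as the observed one thus has probability above
$10\%$.

For comparison, suppose that the loops have norm at most $k$ times the mean
tree-level mass. By Weyl's inequality, $m_2/m_3\geq0.172$ then requires the
tree-level mass to fall below $6.82\,k$ times its mean. For Gaussian $\xi$ this
has probability at most $(20.5\,k)^3/6$. With $k=3\times10^{-3}$, the value in
Eq.~(\ref{one}) for small couplings, the probability is at most
$4\times10^{-5}$. These figures depend on the chosen measure. The absence of a
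power of $\e$ in the ratio (\ref{main}) does not.

The assignment (\ref{charges}) is not unique, and other ways of sharing the
hierarchies between the flavons give other values of $p$. For example, take
$p=6$ and give the $E^c_k$ the charges $(8,-3)$, $(6,-4)$ and $(5,-5)$. The
charged lepton masses keep their orders, and $F'_{1,2}$ still have
$({\cal A}_3,{\cal A}_2,{\cal A}_1)=(15,15,25)$. Now
$(S_{11},S_{12},S_{22})=(\frac{344}3,-\frac{14}3,-124)$, so again
$S_{11}-2S_{12}+S_{22}=0$. This model has
$\lambda'_{i33}\sim\e^6\sim y_by_\tau$, which is the estimate of
Ref.~\cite{Kong}. It also has $\xi\sim\e^9\simeq2\times10^{-6}$, the order of
alignment that was missing there. Its superpartners lie at a few TeV, where the
usual SUSY flavor and CP problems need a separate solution.

We have not carried out a detailed analysis of flavor-changing processes or of
the Higgs mass, nor specified the hidden sector that fixes $\e$. The mixing
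angles are accommodated rather than predicted. Our optimality statement covers
any flavor group when the third family dominates, and general textures for the
Abelian models of Eq.~(\ref{gen}). It does not cover other groups with dominant
off-diagonal trilinears.

In summary, a flavor symmetry can by itself provide the alignment that neutrino
masses require in SUSY without R-parity. The best possible misalignment is of
order $y_b\lambda'_{i33}$, and an Abelian symmetry attains it when these two
couplings share no flavon. The ratio of the solar and atmospheric scales is
then a loop factor of the observed size. An explicit $U(1)\times U(1)$ model
realizes this at low $\tan\beta$, with generic soft terms and a stable proton.

\end{document}
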